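\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\lsp}{\operatorname{span}}
\newcommand{\clsp}{\overline{\operatorname{span}}}
\newcommand{\spc}{\operatorname{sp}}
\newcommand{\Cmin}{C^*_{\min}(E)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The co-universal $C^*$-algebra of a graph]{An elementary construction of the co-universal \texorpdfstring{$C^*$}{C*}-algebra of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

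\begin{document}

\begin{abstract}
Let $E$ be a row-finite directed graph. Sims proved that there is a
$C^*$-algebra $\Cmin$ which is a quotient of every $C^*$-algebra generated by
a Toeplitz-Cuntz-Krieger $E$-family with nonzero vertex projections. We give
a short proof of this theorem and of the accompanying injectivity criterion,
whose statement needs a small correction. The proof uses no ideal theory,
groupoid model or uniqueness theorem for graph algebras. The quotient map
comes from choosing a fixed vector for each of a collection of contractions,
and the injectivity criterion follows from co-universality by averaging over
the circle. The argument extends to graphs which are not row-finite.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to derive the main theorem of \cite{Sims}, on
co-universal $C^*$-algebras of directed graphs, from the defining relations
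and first-course $C^*$-algebra theory alone.

Let $E = (E^0, E^1, r, s)$ be a directed graph with countably many vertices
and edges, and write $vE^1 := r^{-1}(v)$. We call $E$ \emph{row-finite} if
each $vE^1$ is finite. Elements $q_v$ ($v \in E^0$) and $t_e$ ($e \in E^1$)
of a $C^*$-algebra form a \emph{Toeplitz-Cuntz-Krieger $E$-family} $(q,t)$ if
\begin{itemize}
\item[(T1)] the $q_v$ are pairwise orthogonal projections;
\item[(T2)] $t_e^* t_e = q_{s(e)}$ for each edge $e$; and
\item[(T3)] $\sum_{e \in K} t_e t_e^* \le q_v$ for each vertex $v$ and each
    finite $K \subset vE^1$.
\end{itemize}
We call $(q,t)$ a \emph{Cuntz-Krieger $E$-family} if, in addition,
\begin{itemize}
\item[(CK)] $\sum_{e \in vE^1} t_e t_e^* = q_v$ when $vE^1$ is finite and
    nonempty.
\end{itemize}
The universal $C^*$-algebras for these two sets of relations are denoted by
$\Tt C^*(E)$ and $C^*(E)$.

Among the algebras $C^*(q,t)$ which have nonzero vertex projections and carry
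a gauge action, $C^*(E)$ is the smallest, by work of Katsura \cite{Katsura}.
Sims \cite{Sims} showed that there is still a smallest algebra $\Cmin$ when no
gauge action is assumed, provided that one edge of each cycle with no entrance
may be rescaled. His proof identifies $\Tt C^*(E)$ with the $C^*$-algebra of a
larger graph, and then uses the classification of the primitive ideals of that
algebra, together with their topology, due to Hong and Szyma\'nski \cite{HS}.

Sims and Webster \cite{SW} later gave a direct proof of existence for graphs
in which every cycle has an entrance; see \cite{KS} for higher-rank graphs.
They analyse the commutative algebra generated by the range projections, and
construct a conditional expectation onto it by norm estimates. Their
injectivity criterion has the faithfulness of this expectation as one of its
conditions.

Our proof allows cycles with no entrance and needs neither of these
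constructions. We define $\Cmin$ concretely on $\ell^2(\Omega)$, for a set
$\Omega$ of paths, and then make two observations.
\begin{itemize}
\item To each path $z$ in a subset of $\Omega$ which meets every tail
    equivalence class, we attach one contraction in $C^*(q,t)$. A unit vector
    fixed by this contraction has the same matrix coefficients as the basis
    vector $\xi_z$. This yields the homomorphism $C^*(q,t) \to \Cmin$.
\item Consequently the kernel which governs injectivity is the \emph{largest}
    ideal containing no vertex projection. It is therefore invariant under a
    circle action, and averaging shows that it is zero.
\end{itemize}

Several ingredients come from earlier work. The set $\Omega$, the family on
$\ell^2(\Omega)$ and the graph obtained by deleting a cutting set all occur in
\cite[Section~4]{Sims}, where they are studied by means of the main theorem.
Defining the algebra on a space of aperiodic paths and comparing kernels in
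$\Tt C^*(E)$ is the plan of \cite{SW}. The use of states concentrated at
points with trivial isotropy is familiar from Archbold and Spielberg
\cite{AS}, and was developed for graphs and higher-rank graphs in
\cite{NR, BNR}. Christensen and Neshveyev \cite[Theorem~A]{CN} prove a general
theorem for \'etale groupoids of which Proposition~\ref{prp:quotient} is an
elementary relative. The averaging step is the usual one from the
gauge-invariant uniqueness theorem \cite{aHR, BPRS}. We assume none of the
results of these papers; our contribution is the short route through these
ideas to the whole theorem.

Section~\ref{sec:existence} contains the theorem and its proof. In
Section~\ref{sec:properties} we deduce that $\Cmin$ is unique, recover the
Cuntz-Krieger uniqueness theorem, and remove the hypothesis of row-finiteness.

\section{Preliminaries}

Paths are written as in \cite{Raeburn}: consecutive edges of
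$\alpha = \alpha_1\alpha_2\cdots$ satisfy $s(\alpha_i) = r(\alpha_{i+1})$, and
$r(\alpha) = r(\alpha_1)$. The set $E^*$ of finite paths includes the vertices
as paths of length zero. For a set $Y$ of paths, $vY$ denotes those with range
$v$. Two finite paths are \emph{incomparable} if neither is an initial segment
of the other. The set $E^{\le\infty}$ consists of the infinite paths and the
finite paths $\alpha$ for which $s(\alpha)E^1 = \emptyset$. Every finite path
is an initial segment of some element of $E^{\le\infty}$.

We call $z \in E^{\le\infty}$ \emph{aperiodic} if it is not of the form
$\alpha\rho^\infty$ with $\rho$ a closed path of positive length. In
particular, the finite elements of $E^{\le\infty}$ are aperiodic. Note that
\begin{equation}\label{eq:aperiodic}
\text{if $z$ is aperiodic and $z = \alpha y = \beta y$, then $\alpha = \beta$.}
\end{equation}
Indeed, if $\beta = \alpha\rho$ with $|\rho| > 0$, then $y = \rho y$, and so
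$z = \alpha\rho^\infty$.

A \emph{cycle} is a closed path $\mu$ of positive length whose vertices
$s(\mu_i)$ are distinct. It has \emph{no entrance} if $r(\mu_i)E^1 = \{\mu_i\}$
for each $i$. Two cycles with no entrance are either disjoint or cyclic
permutations of one another. A \emph{cutting set} is a set $X$ of edges
obtained by choosing one edge from each such class of cyclic permutations. For
$x \in X$, we write $\mu(x) = x\lambda(x)$ for the cycle with no entrance
whose first edge is $x$. The path $\lambda(x)$ may have length zero, and it
contains no edge of $X$.

Given a Toeplitz-Cuntz-Krieger family $(q,t)$, put $t_v := q_v$ and
$t_\alpha := t_{\alpha_1}\cdots t_{\alpha_{|\alpha|}}$. By (T1) and (T3), we
have $q_{r(e)}t_e = t_e$ and the $t_e$ have orthogonal ranges. With (T2), this
gives
\begin{equation}\label{eq:orth}
t_\alpha^* t_\alpha = q_{s(\alpha)}, \qquad\text{and}\qquad
t_\alpha^* t_\beta = 0 \text{ if $\alpha$ and $\beta$ are incomparable.}
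\end{equation}
It follows that
\begin{equation}\label{eq:span}
C^*(q,t) = \clsp\{t_\alpha t_\beta^* : \alpha,\beta \in E^*,\ s(\alpha) = s(\beta)\}.
\end{equation}
We denote the generating family of $\Tt C^*(E)$ by $(p^\Tt, s^\Tt)$, and the
surjection $\Tt C^*(E) \to C^*(q,t)$ that it induces by $\pi_{q,t}$. Ideals
are closed and two-sided, and spectra are computed after adjoining a unit.

\section{Existence of the co-universal algebra}\label{sec:existence}

The following is \cite[Theorem~3.1]{Sims}, with the correction to part~(2)
explained in Remark~\ref{rmk:correction}.

\begin{theorem}\label{thm:main}
Let $E$ be a row-finite directed graph.
\begin{enumerate}
\item There is a $C^*$-algebra $\Cmin$ generated by a Toeplitz-Cuntz-Krieger
    $E$-family $(P,S)$ such that:
    \begin{enumerate}
    \item $P_v \ne 0$ for every $v \in E^0$; and
    \item for every Toeplitz-Cuntz-Krieger $E$-family $(q,t)$ with all $q_v$
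        nonzero and every cutting set $X$, there exist $\kappa : X \to \TT$
        and a homomorphism $\psi_{q,t} : C^*(q,t) \to \Cmin$ with
        \begin{equation}\label{eq:psi}
        \psi_{q,t}(q_v) = P_v, \qquad
        \psi_{q,t}(t_e) = \begin{cases}
            S_e & \text{if } e \notin X,\\
            \kappa(e)S_e & \text{if } e \in X.
        \end{cases}
        \end{equation}
    \end{enumerate}
\item A homomorphism $\psi_{q,t}$ as in \textup{(1b)} is an isomorphism if and
    only if $(q,t)$ satisfies \textup{(CK)} and $t_\mu \in \CC q_{r(\mu)}$ for
    every cycle $\mu$ with no entrance.
\end{enumerate}
\end{theorem}

\begin{rmk}\label{rmk:correction}
In the arXiv version of \cite{Sims}, part~(2) is stated without (CK). The
proof there uses (CK) when it asserts that $\ker\pi_{q,t}$ contains the
generators of the ideal $I^\kappa$, and the condition cannot be omitted. To
see this, let $E$ consist of one edge $e$ with distinct endpoints $v = r(e)$
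and $w = s(e)$. With $e_{ij}$ the matrix units of $M_2(\CC)$, the elements
\[
q_v = (e_{11}, 1), \qquad q_w = (e_{22}, 0), \qquad t_e = (e_{12}, 0)
\]
form a Toeplitz-Cuntz-Krieger family generating $M_2(\CC) \oplus \CC$, and
their first coordinates form one generating $M_2(\CC)$. The condition on
cycles is vacuous for both families, but the two algebras cannot both be
isomorphic to $\Cmin$.
\end{rmk}

We begin the proof by defining $\Cmin$.

\begin{notation}\label{ntn:Omega}
Let $\Omega \subset E^{\le\infty}$ consist of the aperiodic paths together
with the paths $\alpha\mu^\infty$ in which $\mu$ is a cycle with no entrance.
Adding or deleting a first edge does not affect membership of $\Omega$. So
there is a Cuntz-Krieger $E$-family $(P,S)$ on $\ell^2(\Omega)$ in which $P_v$
is the projection onto $\ell^2(v\Omega)$ and
\[
S_e \xi_y = \begin{cases}
    \xi_{ey} & \text{if } r(y) = s(e),\\
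    0 & \text{otherwise.}
\end{cases}
\]
We define $\Cmin := C^*(P,S)$. If $\mu$ is a cycle with no entrance, then
$\mu^\infty$ is the only element of $r(\mu)\Omega$, and hence
$S_\mu = P_{r(\mu)}$.
\end{notation}

\begin{lemma}\label{lem:nonzero}
Every $P_v$ is nonzero.
\end{lemma}
\begin{proof}
Suppose that $v\Omega$ is empty. Then each $y \in vE^{\le\infty}$ has the form
$\alpha\rho^\infty$, so $vE^{\le\infty}$ is countable. Moreover, some vertex
on $\rho$ receives at least two edges; otherwise $\rho$ would be a power of a
cycle with no entrance, and $y$ would lie in $\Omega$. Each finite path with
range $v$ is an initial segment of such a $y$, and therefore has two
incomparable finite extensions. Iterating, we obtain an injection of
$\{0,1\}^\NN$ into $vE^{\le\infty}$, which contradicts countability.
\end{proof}

The next result gives the co-universal property and says how to choose
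$\kappa$.

\begin{prop}\label{prp:quotient}
Let $(q,t)$ be a Toeplitz-Cuntz-Krieger $E$-family with all $q_v$ nonzero, and
let $X$ be a cutting set. Suppose that $\kappa : X \to \TT$ satisfies
$\kappa(x) \in \spc(t_{\mu(x)})$ for all $x \in X$. Then there is a
homomorphism $\psi_{q,t} : C^*(q,t) \to \Cmin$ satisfying~\eqref{eq:psi}.
\end{prop}

The proposition rests on the following lemma.

\begin{lemma}\label{lem:vector}
Let $(q,t)$ be a Toeplitz-Cuntz-Krieger $E$-family with all $q_v$ nonzero.
Suppose that $z \in \Omega$ is aperiodic, or that $z = \mu^\infty$ for a cycle
$\mu$ with no entrance such that $1 \in \spc(t_\mu)$. Then there is a state
$\phi$ of $C^*(q,t)$ such that
\[
\phi(t_\alpha t_\beta^*) = \langle S_\alpha S_\beta^* \xi_z, \xi_z\rangle
\qquad\text{for all } \alpha,\beta \in E^*.
\]
\end{lemma}
\begin{proof}
We first choose a contraction $b \in C^*(q,t)$ with $1 \in \spc(b)$. If
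$z = \mu^\infty$, take $b := t_\mu$. If $z$ is aperiodic, let
$Q_n := t_\lambda t_\lambda^*$, where $\lambda$ is the initial segment of $z$
of length $\min\{n, |z|\}$, and take $b := \sum_{n \ge 1} 2^{-n}Q_n$. The
$Q_n$ are decreasing projections, and are nonzero by~\eqref{eq:orth}. So
$(1 - 2^{-n})Q_n \le b \le 1$ for all $n$, and hence $1 \in \spc(b)$.

For $c,d \in \CC$ we have $c + d \in \spc(c1 + db)$. So
$c1 + db \mapsto c + d$ is a well-defined unital functional of norm one, and
by the Hahn-Banach theorem it extends to a state $\phi$ of the unitisation of
$C^*(q,t)$. Let $C^*(q,t)$ act on the GNS space $\Hh$ of $\phi$, with cyclic
unit vector $h$. Then $\langle bh, h\rangle = 1$, so $bh = h$.

For $y \in E^{\le\infty}$, define
\[
\Hh_y := \bigcap\{t_\lambda\Hh : \lambda \in E^* \text{ is an initial segment of } y\}.
\]
Then $h \in \Hh_z$: in the periodic case $h = t_\mu^n h$ for all $n$, and in
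the aperiodic case $\langle bh,h\rangle = 1$ forces $Q_n h = h$ for all $n$.
These subspaces have three properties.
\begin{itemize}
\item[(i)] \emph{If $\alpha$ is not an initial segment of $y$, then
    $t_\alpha^*\Hh_y = 0$.} Indeed, $y$ is infinite or cannot be extended, so
    it has an initial segment incomparable with $\alpha$, and~\eqref{eq:orth}
    applies.
\item[(ii)] \emph{If $y \ne y'$, then $\Hh_y \perp \Hh_{y'}$.} Indeed, we may
    assume that some initial segment $\alpha$ of $y'$ is not an initial
    segment of $y$. Then $\Hh_{y'} \subset t_\alpha\Hh$, and (i) applies.
\item[(iii)] \emph{The operator $t_\alpha^*$ maps $\Hh_{\alpha y}$
    isometrically into $\Hh_y$.} Indeed, $t_\alpha$ is a partial isometry
    whose range contains $\Hh_{\alpha y}$, and
    $t_\alpha^* t_{\alpha\lambda} = t_\lambda$.
\end{itemize}

Now $\langle S_\beta^*\xi_z, S_\alpha^*\xi_z\rangle$ equals $1$ if
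$z = \alpha y = \beta y$ for some $y$, and equals $0$ otherwise. We must show
the same for $\phi(t_\alpha t_\beta^*) = \langle t_\beta^* h, t_\alpha^* h\rangle$.
If there is no such $y$, this inner product vanishes by (i)--(iii). So suppose
that $z = \alpha y = \beta y$. By (iii), $t_\alpha^* h$ is a unit vector, and
it suffices to check that $t_\alpha^* h = t_\beta^* h$. If $z$ is aperiodic,
then $\alpha = \beta$ by~\eqref{eq:aperiodic}. If $z = \mu^\infty$, then
$\alpha$ and $\beta$ are initial segments of $\mu^\infty$ with the same
source, so $\alpha = \mu^j\nu$ and $\beta = \mu^k\nu$ for some $\nu$ and some
$j,k \ge 0$. Since $t_\mu^* h = t_\mu^* t_\mu h = q_{r(\mu)}h = h$, both
$t_\alpha^* h$ and $t_\beta^* h$ equal $t_\nu^* h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:quotient}]
Replacing $t_x$ by $\overline{\kappa(x)}t_x$ for each $x \in X$, we may assume
that $\kappa \equiv 1$. It then suffices to prove that
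$\ker\pi_{q,t} \subset \ker\pi_{P,S}$.

Fix $a \in \ker\pi_{q,t}$. Each element of $\Omega$ can be written as
$\lambda z$, where $\lambda \in E^*$ and $z$ is either aperiodic or equal to
$\mu(x)^\infty$ for some $x \in X$. Let $\phi$ be the state which
Lemma~\ref{lem:vector} provides for $z$. By~\eqref{eq:span}, we have
$\phi \circ \pi_{q,t} = \langle \pi_{P,S}(\cdot)\xi_z, \xi_z\rangle$ on all of
$\Tt C^*(E)$. Hence
\[
\|\pi_{P,S}(a)\xi_{\lambda z}\|^2
    = \|\pi_{P,S}(a s^\Tt_\lambda)\xi_z\|^2
    = \phi\big(\pi_{q,t}\big((a s^\Tt_\lambda)^*(a s^\Tt_\lambda)\big)\big)
    = 0.
\]
Thus $\pi_{P,S}(a)$ annihilates every basis vector.
\end{proof}

We now use co-universality to obtain a presentation of $\Cmin$.

\begin{prop}\label{prp:universal}
Let $X$ be a cutting set, and let $A$ be the universal $C^*$-algebra generated
by a Cuntz-Krieger $E$-family $(p,s)$ such that $s_{\mu(x)} = p_{r(x)}$ for
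all $x \in X$. Then the homomorphism $\pi : A \to \Cmin$ which carries $(p,s)$
to $(P,S)$ is injective.
\end{prop}
\begin{proof}
Let $J := \ker\pi$. By Lemma~\ref{lem:nonzero}, $J$ contains no $p_v$. If $I$
is any ideal of $A$ containing no $p_v$, then each $s_{\mu(x)} + I$ is a
nonzero projection. So Proposition~\ref{prp:quotient}, with $\kappa \equiv 1$,
shows that $\pi$ factors through $A/I$. Thus $J$ is the largest ideal
containing no $p_v$, and it is therefore invariant under every automorphism
which fixes all the $p_v$.

The universal property of $A$ gives a strongly continuous action $\gamma$ of
$\TT$ which fixes the $p_v$ and satisfies
\[
\gamma_\zeta(s_e) = \zeta s_e \quad (e \notin X), \qquad
\gamma_\zeta(s_x) = \zeta^{-|\lambda(x)|}s_x \quad (x \in X).
\]
The contraction $\Phi(a) := \int_\TT \gamma_\zeta(a)\,d\zeta$ then maps $J$
into $J$. Also, $\Phi(a^*a) = 0$ only if $a = 0$, as one sees by applying
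states to the continuous positive integrand. So it suffices to show that $\pi$
is isometric on $\Phi(A)$.

Let $F$ be the graph obtained by deleting the edges in $X$ from $E$. We have
$r(x)F^1 = \emptyset$ for $x \in X$, and $vF^1 = vE^1$ for all other vertices
$v$. So the $p_v$ and the $s_e$ with $e \notin X$ form a Cuntz-Krieger
$F$-family. This family generates $A$, because
\begin{equation}\label{eq:cut}
s_x^* = s_x^* p_{r(x)} = s_x^* s_x s_{\lambda(x)} = s_{\lambda(x)}
\qquad\text{for } x \in X.
\end{equation}
For $\alpha,\beta \in F^*$ we have
$\Phi(s_\alpha s_\beta^*) = \delta_{|\alpha|,|\beta|}\,s_\alpha s_\beta^*$.
So~\eqref{eq:span}, applied to $F$, shows that $\Phi(A)$ lies in the closure
of
\[
A_0 := \lsp\{s_\alpha s_\beta^* : \alpha,\beta \in F^*,\
    |\alpha| = |\beta|,\ s(\alpha) = s(\beta)\}.
\]

It remains to show that $\pi$ is isometric on $A_0$. Fix $c \in A_0$, and let
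$n$ bound the lengths of the paths in an expression for $c$. Let $F^{\le n}$
consist of the paths in $F$ of length $n$ and the shorter paths $\alpha$ with
$s(\alpha)F^1 = \emptyset$. When $s(\alpha) = s(\beta)$ receives an edge of
$F$, relation (CK) gives
$s_\alpha s_\beta^* = \sum_{e \in s(\alpha)F^1} s_{\alpha e}s_{\beta e}^*$.
Using this repeatedly, we find a finite set $K \subset F^{\le n}$ such that
$c$ belongs to
\[
M := \lsp\{s_\alpha s_\beta^* : \alpha,\beta \in K,\ s(\alpha) = s(\beta)\}.
\]
Distinct elements of $F^{\le n}$ are incomparable. So by~\eqref{eq:orth} these
spanning elements are matrix units, and $M$ is a finite direct sum of full
matrix algebras. Since $\pi(s_\alpha s_\alpha^*) = S_\alpha S_\alpha^* \ne 0$,
no summand lies in $J$. Hence $\pi$ is injective on $M$, and
$\|\pi(c)\| = \|c\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Cmin$ and $(P,S)$ as in Notation~\ref{ntn:Omega}. Then (1a) is
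Lemma~\ref{lem:nonzero}. For (1b), fix $x \in X$. Every power of $t_{\mu(x)}$
is a nonzero partial isometry by~\eqref{eq:orth}, so $t_{\mu(x)}$ has spectral
radius $1$. We can therefore choose $\kappa(x) \in \spc(t_{\mu(x)}) \cap \TT$,
and Proposition~\ref{prp:quotient} applies.

For (2), note that $\psi_{q,t}$ is always surjective. If it is injective, then
(CK) and the relations $t_\mu \in \CC q_{r(\mu)}$ hold for $(q,t)$ because
they hold for $(P,S)$. Conversely, suppose that $(q,t)$ satisfies these
relations. After replacing each $t_x$ by $\overline{\kappa(x)}t_x$, we may
assume that $\psi_{q,t}$ carries $(q,t)$ to $(P,S)$. For $x \in X$ we have
$t_{\mu(x)} = c\,q_{r(x)}$ for some $c \in \CC$, and applying $\psi_{q,t}$
shows that $c = 1$. So there is a surjection $A \to C^*(q,t)$ carrying $(p,s)$
to $(q,t)$. Its composition with $\psi_{q,t}$ is the injective map $\pi$ of
Proposition~\ref{prp:universal}, and hence $\psi_{q,t}$ is injective.
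\end{proof}

\section{Properties of the co-universal algebra}\label{sec:properties}

We first check that our algebra is the same as the one in \cite{Sims}. The
first two results below are proved there in essentially the same way.

\begin{theorem}\label{thm:unique}
Let $E$ be a row-finite directed graph. If a $C^*$-algebra $D$ is generated by
a Toeplitz-Cuntz-Krieger $E$-family with properties \textup{(1a)} and
\textup{(1b)} of Theorem~\ref{thm:main}, then $D \cong \Cmin$.
\end{theorem}
\begin{proof}
Fix a cutting set $X$. The two co-universal properties give surjections
$\psi : D \to \Cmin$ and $\psi' : \Cmin \to D$ such that $\psi \circ \psi'$
fixes the $P_v$ and the $S_e$ with $e \notin X$. These elements generate
$\Cmin$ by~\eqref{eq:cut}. So $\psi \circ \psi'$ is the identity, and $\psi'$
is an isomorphism.
\end{proof}

\begin{cor}\label{cor:injective}
Let $E$ be a row-finite directed graph. A homomorphism $\sigma$ from $\Cmin$
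to a $C^*$-algebra is injective if and only if every $\sigma(P_v)$ is nonzero.
\end{cor}
\begin{proof}
Necessity follows from Lemma~\ref{lem:nonzero}. If every $\sigma(P_v)$ is
nonzero, then Proposition~\ref{prp:quotient}, applied to
$(\sigma(P), \sigma(S))$ with $\kappa \equiv 1$, gives a left inverse for
$\sigma$.
\end{proof}

When every cycle has an entrance, $X$ is empty and
Proposition~\ref{prp:universal} identifies $\Cmin$ with $C^*(E)$.
Corollary~\ref{cor:injective} is then the Cuntz-Krieger uniqueness theorem
\cite[Theorem~3.1]{BPRS}, which the argument above therefore also proves.

We finish with the extension to arbitrary graphs anticipated in the
introduction of \cite{Sims}.

\begin{prop}
Theorem~\ref{thm:main} holds for every countable directed graph.
\end{prop}
\begin{proof}
We used row-finiteness only in the last paragraph of the proof of
Proposition~\ref{prp:universal}, to show that $\pi$ is isometric on $A_0$. In
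general, a different standard system of matrix units serves the same purpose.

Fix $c \in A_0$. Choose $n$ and a finite subgraph $G$ of $F$ such that $c$ is
a linear combination of elements $s_\alpha s_\beta^*$ with
$\alpha,\beta \in G^*$, $s(\alpha) = s(\beta)$ and $|\alpha| = |\beta| \le n$.
For all such pairs, define
\[
\theta_{\alpha,\beta} := \begin{cases}
    s_\alpha \Delta_{s(\alpha)} s_\beta^* & \text{if } |\alpha| < n,\\
    s_\alpha s_\beta^* & \text{if } |\alpha| = n,
\end{cases}
\qquad\text{where}\quad
\Delta_v := p_v - \sum_{e \in vG^1} s_e s_e^*.
\]
Since $\Delta_v s_e = 0$ for $e \in G^1$, equation~\eqref{eq:orth} gives
$\theta_{\alpha,\beta}\theta_{\alpha',\beta'} = \delta_{\beta,\alpha'}\theta_{\alpha,\beta'}$.
Also $\theta_{\alpha,\beta}^* = \theta_{\beta,\alpha}$, so the
$\theta_{\alpha,\beta}$ span a finite direct sum of matrix algebras. This
algebra contains $c$, by downward induction on $|\alpha|$ using
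\[
s_\alpha s_\beta^* = \theta_{\alpha,\beta}
    + \sum_{e \in s(\alpha)G^1} s_{\alpha e}s_{\beta e}^*
\qquad (|\alpha| < n).
\]
So it suffices to show that $\pi(\theta_{\alpha,\alpha}) = 0$ implies
$\theta_{\alpha,\alpha} = 0$.

If $\pi(\theta_{\alpha,\alpha}) = 0$, then $|\alpha| < n$ and
$\pi(\Delta_v) = 0$ for $v = s(\alpha)$. Since $P_v \ne 0$, the set $vG^1$ is
nonempty. Since $\pi(\Delta_v)$ dominates the nonzero projection $S_f S_f^*$
for each $f \in vE^1 \setminus G^1$, we have $vG^1 = vE^1$. So (CK) applies at
$v$, giving $\Delta_v = 0$ and hence $\theta_{\alpha,\alpha} = 0$.
\end{proof}

\end{document}
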